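\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Problem}{Problem}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title{A torsion group with almost free subgroup growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $d\geq 2$ and $\epsilon>0$ we find a $d$-generated torsion group
$\Gamma$ such that any $d$ permutations of any finite set can be turned
into an action of $\Gamma$ by changing each of them on at most an
$\epsilon$-fraction of the points. We deduce that a $d$-generated
residually finite torsion group can have $(n!)^{d-1-\epsilon}$ subgroups
of index $n$ for all large $n$. The exponent is best possible, and the
result solves a problem of Schlage-Puchta.
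\end{abstract}
\maketitle
MSC-Index: 20E07, 20F50, 20F67, 20F69

\section{Introduction and results}

How close can a finitely generated torsion group come to being free?
Golod \cite{Golod} proved that it can be infinite. Schlage-Puchta
\cite{SP} and Osin \cite{Osin} proved that it can have positive rank
gradient. In fact there are $d$-generated $p$-groups whose rank gradient
\cite{SP} and first $L^2$-Betti number \cite{LO} are arbitrarily close
to those of the free group $F_d$.

In terms of subgroup growth these groups are still very far from free.
Write $s_n(\Gamma)$ for the number of subgroups of index $n$ in
$\Gamma$. Then $s_n(F_d)\sim n\,(n!)^{d-1}$, while $s_n$ grows at most
exponentially for a finitely generated $p$-group (see \cite{LS}). By a
theorem of Pyber and Shalev \cite{PS}, faster growth requires every
finite group to be a quotient of a subgroup of finite index.
Schlage-Puchta \cite[Problem~6]{SP} proposed that suitable factorial
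exponents yield a $2$-generated torsion group with
$s_n\gg(n!)^{1-\epsilon}$. We prove this for any number of generators.
Fix an enumeration $w_1,w_2,\ldots$ of the non-trivial elements of
$F_d=\langle x_1,\ldots,x_d\rangle$.

\begin{Theo}\label{thm:growth}
Let $d\geq2$ and $\epsilon>0$. There are integers $b_j$ such that,
whenever $a_j\geq b_j$ for all $j$, the torsion group
\[
\Gamma=\langle x_1,\ldots,x_d\mid w_1^{a_1!},w_2^{a_2!},\ldots\rangle
\]
has at least $(n!)^{d-\epsilon}$ epimorphisms onto $A_n$ for all large
$n$. In particular $s_n(\Gamma)\geq(n!)^{d-1-\epsilon}$ for all large
$n$, even if only maximal subgroups are counted.
\end{Theo}

The same bounds hold for the largest residually finite quotient of
$\Gamma$. As far as we know, no finitely generated torsion group with
$s_n\geq(n!)^c$ for some $c>0$ was known before. Lackenby \cite{Lack}
and Olshanskii and Osin \cite{OO} showed that a large group stays large
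when finitely many high powers are killed. Each such quotient has
factorial subgroup growth, but no lower bound on the exponent survives
infinitely many steps. Torsion groups with infinitely many alternating
quotients were constructed by Schesler \cite{Sch}. For large groups
Theorem~\ref{thm:growth} has the following consequence.

\begin{Cor}\label{cor}
Let $\Delta$ be a finitely generated group with a subgroup of index $k$
which maps onto $F_d$, $d\geq2$. For every $\epsilon>0$ there is a
residually finite torsion quotient $Q$ of $\Delta$ with
$s_{kn}(Q)\geq(n!)^{d-1-\epsilon}$ for all large $n$.
\end{Cor}

This applies, for example, to groups of deficiency at least $2$
\cite{BP} and to fundamental groups of closed hyperbolic $3$-manifolds
\cite{Agol}.

We obtain Theorem~\ref{thm:growth} from our main result, which says that
one torsion group approximates all finite actions of the free group.

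\begin{Theo}\label{thm:approx}
Let $d\geq2$ and $\epsilon>0$. There are positive integers $m_j$ such
that $\Gamma=\langle x_1,\ldots,x_d\mid w_1^{m_1},w_2^{m_2},\ldots\rangle$
has the following property. For every $n$ and all
$\sigma_1,\ldots,\sigma_d\in S_n$ there is a homomorphism
$\tau:\Gamma\to S_n$ such that each $\tau(x_i)$ differs from $\sigma_i$
in at most $\epsilon n$ points.
\end{Theo}

For a single permutation this is the finite form of Rokhlin's lemma: one
cuts the long cycles into pieces of bounded length.
Theorem~\ref{thm:approx} does this for all words at once, with bounds
that do not depend on $n$. We add two complements.

\begin{Prop}\label{prop:list}
\begin{enumerate}
\item If $\Gamma$ has $d$ generators, one of which has finite order $m$,
then $s_n(\Gamma)\leq(n!)^{d-1-1/m+o(1)}$. Thus $\epsilon$ cannot be
replaced by $o(1)$ in Theorem~\ref{thm:growth}.
\item In Theorem~\ref{thm:growth} one can also arrange that every normal
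subgroup of finite index $n$ in the largest residually finite quotient
of $\Gamma$ needs at least $(d-1-\epsilon)n$ generators.
\end{enumerate}
\end{Prop}

To prove Theorem~\ref{thm:approx} we make the words periodic one at a
time. Each relation is imposed with twice the exponent needed on most of
the set. This leaves room to splice further finite actions into isolated
edges without violating earlier relations, much as coset diagrams are
joined in the method of Higman and Conder \cite{Conder}. The difficulty
is that many cycles of the next word use the same edge, so that cutting
one cycle tends to join others. We use separability in virtually special
hyperbolic groups to build finite actions which affect only one family
of parallel cycles.

\section{Proof of Theorem 2}

Put $S=\{x_1,\ldots,x_d\}$ and let $G$ be a quotient of $F_d$. Groups
act on sets from the right. We view a $G$-set $X$ as a graph, with an
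edge $(x,s)$ from the tail $x$ to the head $xs$ for all $x\in X$ and
$s\in S$. The $G$-set $G$ is the Cayley graph. A statement holds for
\emph{sufficiently divisible} $m$ if it holds for all positive multiples
of some positive integer.

Suppose that $G$ is hyperbolic and virtually compact special. An element
$u$ of infinite order lies in a unique maximal virtually cyclic subgroup
$E(u)$, which is quasiconvex and almost malnormal. The group $G$ is
hyperbolic relative to $E(u)$, and relative quasiconvexity is the same
as quasiconvexity. We use the following known results, in which $K$ and
$P$ are quasiconvex subgroups.

\begin{enumerate}
\item[(A)] Every double coset $KgP$ is closed in the profinite topology
(Haglund and Wise \cite{HW} for $P=1$, Minasyan
\cite[Theorem~1.1]{Min} in general). Hence finitely many distinct double
cosets $KgP$ remain distinct when $K$ is replaced by a suitable subgroup
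of finite index containing $K$.
\item[(B)] Suppose that $A=K\cap E(u)$ is finite. For sufficiently
divisible $m$ the subgroup $J=\langle K,u^m\rangle$ is quasiconvex and
equals $K*_A(A\langle u^m\rangle)$. Every element of $J$ which is
conjugate in $G$ into $E(u)$ is conjugate in $J$ into one of the two
factors (Mart\'inez-Pedroza \cite[Theorem~1.1]{MP}).
\item[(C)] For sufficiently divisible $m$ the group
$G/\langle\langle u^m\rangle\rangle$ is hyperbolic and virtually compact
special, and the image of $K$ in it is quasiconvex.
\end{enumerate}

The first part of (C) is Wise's malnormal special quotient theorem
\cite{Wise,AGM}. The second part is \cite[Theorem~7.11]{AGM}. It applies
because the infinite groups $K\cap gE(u)g^{-1}$ fall into finitely many
$K$-conjugacy classes, so that for sufficiently divisible $m$ each of
them contains the corresponding element $gu^mg^{-1}$.

Call a pair $(G,H)$ \emph{admissible of level $k$} if
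\[
G=\langle S\mid w_1^{m_1},\ldots,w_k^{m_k}\rangle
\]
is hyperbolic and virtually compact special, all $m_j$ are even, and $H$
is a quasiconvex subgroup which contains $u^{m_j/2}$ for every $j\leq k$
and every cyclic permutation $u$ of the reduced word $w_j$. An edge of a
$G$-set is \emph{free} if its tail is fixed by $H$. A $G$-set is
\emph{$D$-slack} if every connected subgraph without free edges has at
most $D$ vertices. The inductive step is the following proposition,
which we prove in the next section.

\begin{Prop}\label{prop:step}
Let $(G,H)$ be admissible, let $w$ have infinite order in $G$, and let
$D\geq1$ and $\delta>0$. There are integers $M$ and $D'$ with the
following property. Every finite $D$-slack $G$-set $X$ can be turned
into a $D'$-slack $G$-set $X'$, on which all cycles of $w$ have length
at most $M$, by adding at most $\delta|X|$ points and changing the heads
of at most $\delta|X|$ edges of $X$.
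\end{Prop}

Assume $\epsilon<1$, put $\delta=\epsilon/3$, and choose $\delta_k>0$
with $\prod_{k\geq1}(1+\delta_k)\leq1+\delta$. We construct admissible
pairs $(G_k,H_k)$ of level $k$ and numbers $D_k$, beginning with
$(F_d,1)$ and $D_0=1$. We do this so that every finite $D_k$-slack
$G_k$-set $X$ becomes a $D_{k+1}$-slack $G_{k+1}$-set after adding at
most $\delta_{k+1}|X|$ points and changing at most $\delta_{k+1}|X|$
edges.

If $w=w_{k+1}$ has finite order in $G_k$, let $m_{k+1}$ be twice this
order and change nothing else. Otherwise apply
Proposition~\ref{prop:step} with $D_k$ and $\delta_{k+1}$, and put
$D_{k+1}=D'$. Starting from $H=H_k$, consider the cyclic permutations
$u$ of $w$ in turn. If $H\cap E(u)$ is infinite, then $H$ contains a
non-trivial power of $u$. If it is finite, use (B) to replace $H$ by a
quasiconvex subgroup $\langle H,u^a\rangle$, where $M!$ divides $a$. The
added elements act trivially on every $X'$, so the free edges of $X'$ do
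not change. Now choose an even multiple $m_{k+1}$ of $M!$ such that $H$
contains all $u^{m_{k+1}/2}$ and (C) holds for $w$ and $H$. Let
$H_{k+1}$ be the image of $H$ in $G_{k+1}$. This pair is admissible, and
every $X'$ is a $D_{k+1}$-slack $G_{k+1}$-set.

This defines the exponents $m_j$. Let $\sigma_1,\ldots,\sigma_d\in S_n$.
Delete $\lfloor\delta n\rfloor$ points, skipping them in the cycles of
each $\sigma_i$, to obtain an $F_d$-set $X_0$. The construction gives
$G_k$-sets $X_k$. Altogether at most $\delta|X_0|$ points are added and
at most $\delta|X_0|$ edges are changed. The sequence $X_k$ is therefore
eventually constant, and its last term is a $\Gamma$-set with at most
$n$ points. Add fixed points until there are $n$, and identify the new
points with the deleted ones. Each generator now differs from $\sigma_i$
in at most $3\delta n$ points. This proves Theorem~\ref{thm:approx}.

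\section{Shortening the cycles of one word}

Fix $G,H,w,D$ as in Proposition~\ref{prop:step}, and let $k$ be the
level. All bounds below are independent of $X$. Put $E=E(w)$. Replacing
$w$ by a power, we may assume that $\langle w\rangle$ is normal in $E$.
We represent $w$ by a word of length $\ell$.

For a non-empty word $v$ and an $F_d$-set $X$ let
\[
\Lambda_v(X)=(X\times\R)/\big((xv,t)\sim(x,t+|v|)\big).
\]
Its components are the \emph{$v$-lines} of $X$. They correspond to the
orbits of $\langle v\rangle$, and are either closed or infinite. We map
$\{x\}\times[0,|v|]$ to the path from $x$ labelled $v$, and so regard
lines as paths in $X$. An edge $(x,s)$ is traversed exactly once for
each occurrence of $s^{\pm1}$ in $v$. Hence a map of $F_d$-sets
identifies the traversals of an edge with those of its image.

\begin{Lem}\label{lem:parity}
\begin{enumerate}
\item Let $H\leq K\leq G$, and let $e=(K,s)$ be an edge of
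$K\backslash G$. The number of traversals of $e$ by a path which starts
at $y$, and whose label represents $g\in G$, depends modulo $2$ only on
$y$ and $g$.
\item In a $D$-slack $G$-set, a path whose ends have distance at least
$rD$ traverses at least $r$ free edges an odd number of times.
\end{enumerate}
\end{Lem}
\begin{proof}
A $w_j$-line through the vertex $K$ closes after a number of periods
dividing $m_j/2$. So a loop labelled $w_j^{m_j}$ either avoids $e$ or
runs twice along the same closed path, which gives (1). In (2), the
edges traversed an odd number of times contain a simple path joining the
two ends. Among any $D$ consecutive edges of this path one is free.
\end{proof}

We next show that the short loops at a point lie in a quasiconvex
subgroup of its stabilizer. The statement is related to the
quasiconvexity of cell stabilizers in cube complexes, proved by Groves
and Manning \cite{GM}.

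\begin{Lem}\label{lem:chamber}
For every $R$ there is a finite set $\mathcal K(R)$ of quasiconvex
subgroups of $G$ with the following property. If $x$ is a point of a
$D$-slack $G$-set, then some $K\in\mathcal K(R)$ lies in $\Stab(x)$ and
contains all elements of $\Stab(x)$ of length at most $R$.
\end{Lem}
\begin{proof}
Call the sets $\{(gh,s):h\in H\}$ \emph{walls}. They partition the edges
of the Cayley graph and are permuted by left multiplication. By
Lemma~\ref{lem:parity}(1), a closed path crosses each wall an even
number of times. Under the map $g\mapsto xg$ the preimage of a free edge
is a union of walls. Consider the walls over free edges whose tails have
distance more than $R$ from $x$. Let $\Sep(g)$ be the set of those which
a path from $1$ to $g$ crosses an odd number of times. For
$\gamma\in\Stab(x)$ we have
\begin{equation}\label{eq:sep}
\Sep(\gamma g)=\Sep(\gamma)\mathbin{\triangle}\gamma\,\Sep(g).
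\end{equation}
Therefore $K=\{\gamma\in\Stab(x):\Sep(\gamma)=\emptyset\}$ is a
subgroup. It contains the elements of $\Stab(x)$ of length at most $R$.

Let $g$ lie on a geodesic from $1$ to an element of $K$. The geodesic
crosses each wall of $\Sep(g)$ both before and after $g$. Since $H$ is
quasiconvex, this wall passes within bounded distance of $g$. Thus
$g^{-1}\Sep(g)$ is a subset of a fixed finite set of walls. In
particular, the image of the geodesic from $1$ to $g$ traverses only
boundedly many free edges an odd number of times. By
Lemma~\ref{lem:parity}(2) the distance from $x$ to $xg$ is bounded.
Hence the pair $(xg,\,g^{-1}\Sep(g))$ takes at most $B$ values, where $B$
depends on $R$ but not on the $G$-set or on $x$.

If $g$ and $g'$ give the same pair, then $\gamma=g'g^{-1}$ fixes $x$ and
$\gamma\,\Sep(g)=\Sep(g')$. So $\gamma\in K$ by \eqref{eq:sep}. The image
of the geodesic in $K\backslash G$ therefore has at most $B$ vertices,
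and the geodesic stays within distance $B$ of $K$. Thus $K$ is
quasiconvex and is generated by elements of length at most $2B+1$. There
are only finitely many such subgroups.
\end{proof}

A \emph{type} is a pair $(K,s)$, where $K\geq H$ is quasiconvex and
$s\in S$. Its \emph{model} is $U=K\backslash G$, with the distinguished
edge $e=(K,s)$. A \emph{return arc} is the part of a $v$-line of $U$
strictly between two consecutive traversals of $e$, where
$v\in\{w,w_1,\ldots,w_k\}$. On a closed line the two traversals may
coincide. A type has finitely many return arcs.

A \emph{port} of type $(K,s)$ in a $G$-set $Y$ is an edge $(y,s)$ with
$K\leq\Stab(y)$. It comes with the map $U\to Y$, $Kg\mapsto yg$. A set
of ports on distinct edges is a \emph{system} if the images of their
return arcs traverse none of these edges.

\begin{Lem}\label{lem:types}
There is a finite set $\mathcal T$ of types such that every free edge of
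a finite $D$-slack $G$-set is a port of some type in $\mathcal T$ which
forms a system by itself.
\end{Lem}
\begin{proof}
Let $R_0$ bound the lengths of a generating set of $H$. Given $R_i$,
choose $R_{i+1}>R_i$ so that all return arcs of the types $(K,s)$ with
$H\leq K\in\mathcal K(R_i)$ have length at most $R_{i+1}-2$. Let
$\mathcal T$ consist of these types for
$0\leq i\leq\nu$, where $\nu=\ell+|w_1|+\dots+|w_k|$.

Let $p=(x,s)$ be a free edge. The lines of $w,w_1,\ldots,w_k$ traverse
it at most $\nu$ times. For each traversal $a$ let $r_a$ be the length
of the segment of its line from $a$ to the next traversal of $p$, both
included. For some $i\leq\nu$ no $r_a$ lies in $(R_i,R_{i+1}]$. Take
$K\in\mathcal K(R_i)$ for the point $x$. Then $H\leq K$. If the lift of
$a$ to $e$ is followed by a return arc, then $r_a\leq R_{i+1}$, and so
$r_a\leq R_i$. The loop at $x$ between the two traversals then represents
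an element of $K$, so the next traversal of $p$ also lifts to $e$. Hence
the image of the return arc does not traverse $p$.
\end{proof}

From now on all types lie in $\mathcal T$, and a \emph{line} is a
$w$-line. If an infinite line $\lambda$ of a model traverses $e$, its
\emph{passage} is the segment from the first to the last traversal, both
included. We denote it by $\lambda$ as well, and call it \emph{odd} or
\emph{even} according to the number of traversals. The passages at a
port are the images of the passages of its model. In a system, distinct
passages have disjoint interiors, and they contain no traversals of ports
other than those coming from $e$. Any traversal of a port by a line lies
in a passage or in the image of a closed line of the model.

To \emph{switch} two edges with the same label is to exchange their
heads.

\begin{Lem}\label{lem:switch}
Suppose that a system in a finite $G$-set is divided into pairs of ports
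of equal type. Switching all pairs gives a $G$-set. In it, a line which
enters a passage $\lambda$ at a port $p$ emerges at the end of $\lambda$
at $p$ if $\lambda$ is even, and at the end of $\lambda$ at the partner
of $p$ if $\lambda$ is odd. A line coming from a closed line of a model
is at most twice as long as that line.
\end{Lem}
\begin{proof}
Follow a line of $w,w_1,\ldots,w_k$ in the model from a traversal of
$e$, and read the same letters in the switched graph. Return arcs meet
no switched edge. So, as far as these arcs extend, the new path follows
the image of the model line at one of the two ports, and changes to the
other image at each traversal of $e$. This proves the claims about
$w$-lines. It also shows that a $w_j$-line through a switched edge closes
after one or two rounds of a model line, whose number of periods divides
$m_j/2$. All other $w_j$-lines are unchanged, so the relations of $G$
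hold.
\end{proof}

The lines of $U=K\backslash G$ are the double cosets $Kg\langle w\rangle$.
A \emph{bundle} is an infinite $E$-orbit $KgE$ which contains a line
traversing $e$. Each passage belongs to exactly one bundle. The next
lemma provides a \emph{filter}, which transmits the lines of one bundle
and sends back all others.

\begin{Lem}\label{lem:filter}
For every type and every bundle $\beta$ of it there is a finite $G$-set
$Z$, with a system of two ports $p',p''$ of this type, such that the
following holds for each passage $\lambda$ of the model. If $\lambda$
belongs to $\beta$, its copies at $p'$ and $p''$ lie on one line, which
contains no further passage. Otherwise each of the two copies is the
only passage on its line.
\end{Lem}
\begin{proof}
By (A) there is a subgroup $K_0\geq K$ of finite index in $G$ such that
the image of $e$ in $K_0\backslash G$ is a system, distinct lines through
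$e$ have distinct images, and distinct bundles have distinct images.
Write $\beta=Kg_1E$ and $u=g_1wg_1^{-1}$. Since $\beta$ is infinite,
$A=K\cap E(u)$ is finite. Choose $m$ as in (B) with $z=u^m\in K_0$, and
put
\[
J=\langle K,z\rangle=K*_A(A\langle z\rangle)\leq K_0.
\]
As $A\langle z\rangle=\langle z\rangle\rtimes A$, there is a
homomorphism $J\to\Z/2\Z$ which kills $K$ but not $z$. Its kernel $J_0$
is quasiconvex.

Let $\lambda=Kg\langle w\rangle$ be an infinite line through $e$. We
claim that
\begin{equation}\label{eq:filter}
J_0g\langle w\rangle=J_0zg\langle w\rangle
\quad\Longleftrightarrow\quad\lambda\text{ belongs to }\beta.
\end{equation}
The left side says that some $gw^ig^{-1}$ lies in $J\setminus J_0$. If
$\lambda$ belongs to $\beta$, we may take $g\in g_1E$, and then
$gw^mg^{-1}=z^{\pm1}$. Conversely, an element
$gw^ig^{-1}\in J\setminus J_0$ has infinite order and is not conjugate in
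$J$ into $K$. By (B), some $j\in J$ conjugates it into $g_1Eg_1^{-1}$.
Almost malnormality gives $jgE=g_1E$, so $K_0gE=K_0g_1E$. By the choice
of $K_0$, the line $\lambda$ belongs to $\beta$.

Use (A) again to find $K_1$ of finite index with $J_0\leq K_1\leq K_0$
and $z\notin K_1$, such that \eqref{eq:filter} remains true for all
$\lambda$ with $K_1$ in place of $J_0$. Let $Z=K_1\backslash G$,
$p'=(K_1,s)$ and $p''=(K_1z,s)$. Both tails are fixed by $K$, because
$K\leq J_0\triangleleft J$. The two maps $U\to Z$ both lift the
projection $U\to K_0\backslash G$. Hence the two ports form a system, and
different lines through $e$ remain different in $Z$. The lemma now
follows from \eqref{eq:filter}.
\end{proof}

We now decide where to cut. The group $E$ acts on $\R$ from the left,
properly and by isometries, in such a way that $w\cdot t=t+\ell$. For a
$G$-set $X$ put $\Lambda(X)=\Lambda_w(X)$ and
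\[
L(X)=(X\times\R)/\big((xg,t)\sim(x,g\cdot t),\ g\in E\big).
\]
The component of $L(X)$ belonging to the orbit $x_0E$ is
$\Stab_E(x_0)\backslash\R$. So for finite $X$ the space $L(X)$ is a
disjoint union of circles and segments, of total length at most
$\ell|X|$. The natural map $\Lambda(X)\to L(X)$ is at most
$(E:\langle w\rangle)$-to-one. It is a locally isometric covering away
from the end points of the segments. If $I\subset L(X)$ is an arc which
avoids these end points, we call the components of its preimage the
\emph{sheets} over $I$.

Let $E_0$ be the finite set of $g\in E$ with $|g\cdot0|\leq\ell$. For a
model $U$ let $\kappa(y,g)\in\Z/2\Z$ be the parity defined in
Lemma~\ref{lem:parity}(1). For fixed $g$ it vanishes for all but
finitely many $y$. For each bundle $\beta$ choose a compact connected
subset of $L(U)$ which contains the images of the passages of $\beta$,
and all points $(y,0)$ such that $y\in\beta$ and $\kappa(y,g)\neq0$ for
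some $g\in E_0$. Let the integer $T$ bound the lengths of these finitely
many sets.

Let $X$ be finite and $D$-slack, and give each free edge a type as in
Lemma~\ref{lem:types}. A \emph{site} is a pair $(p,\beta)$, where $p$ is
a free edge and $\beta$ is a bundle of its type. Its \emph{place} is the
image in $L(X)$ of the set just chosen. The odd passages at $p$ which
belong to $\beta$ are the \emph{passages of the site}. They lie over the
place. An arc $I$ as above \emph{surrounds} the site if it contains the
place, at distance at least $2\ell$ from both ends of $I$.

\begin{Lem}\label{lem:sheets}
If $I$ surrounds a site, the number of passages of the site has the same
parity on all sheets over $I$.
\end{Lem}
\begin{proof}
Let the site be $(p,\beta)$. For $x\in X$ and $g\in E$ let
$\kappa_\beta(x,g)$ be the sum of $\kappa(y,g)$ over all $y\in\beta$
which map to $x$. Then
\[
\kappa_\beta(x,gh)=\kappa_\beta(x,g)+\kappa_\beta(xg,h).
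\]
Moreover, $\kappa_\beta(x,w^i)$ counts modulo $2$ those traversals of $p$
by the path from $x$ labelled $w^i$ which lie in passages belonging to
$\beta$.

Let $I$ lie in the component $\Stab_E(x_0)\backslash\R$, lift it to an
interval $\tilde I\subset\R$, and put $f(g)=\kappa_\beta(x_0,g)$. If
$h\in E_0$, then $f(gh)=f(g)$ unless $g\cdot0$ maps into the place.
Removing the lifted place from $\tilde I$ leaves two intervals $I_-$ and
$I_+$. Consecutive points of $E\cdot0$ have distance at most $\ell$, and
$|g\cdot0-g'\cdot0|\leq\ell$ implies $g^{-1}g'\in E_0$. So $f$ has a
constant value $f_\pm$ on $\{g:g\cdot0\in I_\pm\}$.

A sheet has the form $\{(x_0g,t):g\cdot t\in\tilde I\}$. Its points
$(x_0gw^i,0)$ are spaced $\ell$ apart, so it has such a point over each
of $I_-$ and $I_+$. The parity on this sheet is therefore $f_+-f_-$.
\end{proof}

If this parity is odd, we say that the site \emph{cuts} $I$.

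\begin{Lem}\label{lem:many}
For every $N$ there is $W_0$ such that every arc of length at least
$W_0$ in $L(X)$ has at least $N$ sites, each of which cuts an arc in its
interior.
\end{Lem}
\begin{proof}
Shorten the arc slightly at both ends and take a sheet over it. Each
vertex of $X$ is the image of exactly $\ell$ integer points of
$\Lambda(X)$, so the sheet visits at least $(W_0-3)/\ell$ vertices. Since
$X$ has degree $2d$, the sheet contains a path $A$ whose ends have
distance in $X$ tending to infinity with $W_0$. Let $I$ be the image of
$A$ in $L(X)$. By Lemma~\ref{lem:parity}(2), for large $W_0$ there are
$N$ free edges which $A$ traverses an odd number of times, and which do
not occur among its first or last $T+2\ell$ steps.

Let $p$ be one of them. For large $W_0$ the line containing $A$ is longer
than every closed line through $e$ in a model. So all traversals of $p$
by $A$ lie in passages, and some bundle $\beta$ accounts for an odd
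number of them. The place of $(p,\beta)$ is connected and has length at
most $T$, so $I$ surrounds this site. By Lemma~\ref{lem:sheets} the site
cuts $I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $R_0$ bound the lengths of a generating set of $H$. Choose $R$
greater than $2R_0+D+4$, and so large that ports of $X$ whose tails have
mutual distances greater than $R$ form a system. Let $W$ be a large
number, to be fixed below. Divide every component of $L(X)$ of length at
least $2W$ into an even number of arcs, called \emph{windows}, with
lengths between $W$ and $2W$.

For each window take $N$ sites as in Lemma~\ref{lem:many}. Join two of
these sites if the tails of their ports have distance at most $R$. The
degrees of this graph are bounded by a number $\Delta$ which does not
depend on $W$. By Haxell's theorem \cite{Hax}, if the vertices of a graph
of maximal degree at most $\Delta$ are partitioned into classes of size
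at least $2\Delta$, then some independent set meets every class. We take
$N=2\Delta$. For large $W$ we can thus choose one site in each window,
cutting an arc in its interior, so that the chosen ports are more than
$R$ apart. From now on only these sites and ports are considered.

We group the sites into \emph{chords}. Number the windows of a component
consecutively from $1$ to $2r$. On a segment, the chord $c_i$ consists of
the site in window $i$. On a circle, $c_i$ consists of the sites in
windows $i$ and $2r+1-i$, for $1\leq i\leq r$. In both cases the places
of $c_i$ divide the component into two sides. The windows of the $c_j$
with $j<i$ lie on one side, and those with $j>i$ lie on the other.

The passages of a chord $c$ are the passages of its sites. Let $\pi_c$ be
the permutation which sends each of them to the next passage of $c$ on
the same line. The types and bundles of the sites, together with
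$\pi_c$, form the \emph{pattern} of $c$. There are only finitely many
possible patterns. For each pattern which is realized by a system of one
or two ports in some finite $G$-set, fix one such $G$-set. The pattern of
$c$ is realized in $X$, so this assigns a $G$-set $Y_c$ to $c$. Fix also
one filter for each type and bundle. The sizes of all these sets are at
most some $B$ which depends on neither $X$ nor $W$.

For each chord $c$ add a copy of $Y_c$ to $X$. For each site $(p,\beta)$
of $c$ add a copy of the filter for $\beta$, with ports $p',p''$. Switch
$p$ with $p'$, and switch $p''$ with the port $p^*$ of $Y_c$ which
corresponds to $p$. By Lemma~\ref{lem:switch} the result is a $G$-set
$X'$. There are at most $\ell|X|/W$ sites. Each changes one edge of $X$
and adds at most $2B$ points. So the bounds involving $\delta$ hold once
$W\geq2B\ell/\delta$. We now fix $W$.

Next we bound the lengths of the lines of $X'$. Those coming from closed
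lines of models are bounded by Lemma~\ref{lem:switch}, and we leave them
aside. Before switching, remove the interiors of all passages from the
other lines, and call the remaining components \emph{gaps}. A gap may be
a point or a whole line. The lines of $X'$ are obtained by joining the
gaps as described in Lemma~\ref{lem:switch}. If such a line contains no
gap of $X$, all its gaps lie in the sets added for a single chord, so its
length is bounded.

Suppose that a gap of $X$ ends at a passage $\lambda$ at the port of the
site $(p,\beta)$, which belongs to the chord $c$. There are three cases.
\begin{enumerate}
\item If $\lambda$ is even, the line continues in $X$ after $\lambda$.
\item If $\lambda$ is odd and does not belong to $\beta$, the line enters
the filter at $p'$. The next passage it meets is again $\lambda$ at $p'$.
So it returns to $X$ and continues after $\lambda$.
\item If $\lambda$ is a passage of $c$, the line enters the filter at
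$p'$, leaves it at $p''$, and continues in $Y_c$ after $\lambda$. Cases
(1) and (2) apply equally at the ports of $Y_c$, so it follows a line of
$Y_c$ until it meets $\pi_c(\lambda)$. There it passes through a filter
again, and continues in $X$ after $\pi_c(\lambda)$.
\end{enumerate}
In each case the next gap of $X$ is reached after boundedly many steps,
and lies on the same line of $X$ as the previous one.

For a chord $c$, label its two sides $0$ and $1$, and pull this labelling
back to $\Lambda(X)$. Every sheet over an arc cut by a site of $c$
contains an odd number of passages of $c$. Hence the labelling extends
over the places to a function $\phi_c$ which changes its value exactly at
the passages of $c$. It is constant on each gap.

The transitions (1) and (2) preserve every $\phi_c$. Transition (3) skips
two changes of $\phi_c$, so it preserves $\phi_c$. It also preserves
$\phi_{c'}$ for every other chord $c'$ of the component, because the
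windows of $c$ lie on one side of $c'$. Thus all the functions $\phi_c$
are constant on the gaps of $X$ which lie on a given line of $X'$. If
$j\geq i+2$, then $\phi_{c_{i+1}}$ separates the windows of $c_i$ from
those of $c_j$. So these gaps lie over at most four windows, or over a
component of length less than $2W$. Their number and their total length
are therefore bounded, and so is the length of the line. This gives $M$.

Finally, a point of $X$ at distance more than $R_0$ from the tails of all
chosen ports is fixed by $H$ in $X'$ if and only if it is fixed by $H$ in
$X$. By the choice of $R$, no connected subgraph of $X$ without free edges
comes within distance $R_0+1$ of two of these tails. Hence a connected
subgraph of $X'$ without free edges is either such a subgraph of $X$, or
lies in the union of the sets added for one chord and a bounded
neighbourhood in $X$ of its ports. This gives $D'$.
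\end{proof}

\section{Proofs of the other statements}

We begin with Theorem~\ref{thm:growth}. Let $h$ be the binary entropy
function. Choose $0<\delta<\eta<\min(1/4,\epsilon/(3d))$ with
$2d\,h(\delta)<h(\eta)$. Let $\Gamma_0$ be the group given by
Theorem~\ref{thm:approx} for $\delta$, with exponents $m_j$.

Choose $\sigma_1,\ldots,\sigma_d\in S_n$ independently and uniformly. For
a fixed set $A$ of size $a$, the probability that
$|A\sigma_i\setminus A|\leq\delta n$ is at most
$2^{2h(\delta)n}\binom na^{-1}$. So the probability that this holds for
all $i$ and some $A$ with $\eta n\leq|A|\leq n/2$ is at most
\[
\sum_{\eta n\leq a\leq n/2}\binom na^{1-d}2^{2d\,h(\delta)n}
\leq2^{(2d\,h(\delta)-h(\eta)+o(1))n}\longrightarrow0.
\]
Call the tuple \emph{good} if there is no such $A$. The action of
$\Gamma_0$ which approximates a good tuple has no invariant set of size
between $\eta n$ and $(1-\eta)n$. Hence it has an orbit with more than
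$(1-\eta)n$ points. In particular, for all large $t$ there is a
transitive $\Gamma_0$-set whose size lies in $((1-\eta)t,t]$. Choosing
greedily and finishing with single points, we can write every $t\leq n$
as the sum of the sizes of $O(\log n)$ transitive $\Gamma_0$-sets.

Let $m$ be the order of $x_1$ in $\Gamma_0$, and fix a prime
$q>\max(m,3)$. Let $n$ be large and put $n'=n-q-3$. Take a good tuple in
$S_{n'}$, and let $X$ be the large orbit of the approximating action. Add
the following transitive $F_d$-sets to $X$:
\begin{enumerate}
\item $O(\log n)$ $\Gamma_0$-sets of total size $n'-|X|$;
\item a set $C$ of size $q$, on which $x_1$ is a $q$-cycle and the other
generators act trivially;
\item a set of size $3$, to be specified below.
\end{enumerate}
For each added set choose an edge labelled $x_2$ in it and another in
$X$, and switch them. We can choose the edges in $X$ at mutual distances
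at least $c\log n$, where $c>0$ depends only on $d$. Call the result
$\Omega$. It has $n$ points. It is transitive, because each edge of a
finite $F_d$-set lies on a cycle, so that each added set remains
connected when one edge is deleted.

Since $d\geq2$, a transitive action on three points can have any
prescribed signs on the generators. We choose the set in (3) so that all
generators act on $\Omega$ as even permutations.

The cycles of $w_j$ on $\Omega$ have length at most some $b_j$ which is
independent of $n$ and of the tuple. Indeed, before switching, all
$w_j$-lines have length at most $l_j=|w_j|\max(m_j,q)$. If
$c\log n>l_j$, none of them traverses two of the chosen edges of $X$.
Then each new line is made up of pieces of at most $2|w_j|$ old ones. If
$c\log n\leq l_j$, then $n$ itself is bounded in terms of $j$. Thus
$\Omega$ is a $\Gamma$-set whenever $a_j\geq b_j$ for all $j$.

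The element $x_1^{6m}$ acts on $\Omega$ as a $q$-cycle with support $C$.
It cannot move a block of size greater than $1$, since the $q$ images of
that block would lie in $C$. So in any system of such blocks, $C$ lies in
a single block. This block is invariant under $x_1$. It contains a point
fixed by $x_2,\ldots,x_d$, so it is invariant under $\Gamma$ and equals
$\Omega$. The action is therefore primitive. By Jordan's theorem, a
primitive group of degree $n\geq q+3$ with a $q$-cycle contains $A_n$.
Hence the image of $\Gamma$ is $A_n$.

Identify $\Omega$ with $\{1,\ldots,n\}$, keeping the labels on $X$, and
extend the original tuple by fixed points. Each generator has been
changed in at most $(\delta+\eta)n+O(\log n)\leq3\eta n$ points. So a given
epimorphism arises from at most $(2^nn^{3\eta n})^d$ tuples, and the
number of epimorphisms is at least
\[
\tfrac12\,(n'!)^d\,(2^nn^{3\eta n})^{-d}=(n!)^{d-3d\eta-o(1)}
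\geq(n!)^{d-\epsilon}.
\]
The point stabilizers are maximal subgroups, and each subgroup of index
$n$ is the stabilizer of the point $1$ in exactly $(n-1)!$ transitive
actions. This proves Theorem~\ref{thm:growth}.

For Corollary~\ref{cor}, let $\Delta_0$ be the subgroup of index $k$, and
map it onto the group $\Gamma$ of Theorem~\ref{thm:growth}. The kernel
has at most $k$ conjugates in $\Delta$. Let $N$ be their intersection. A
subgroup of finite index in $\Delta/N$ embeds in $\Gamma^k$, so
$\Delta/N$ is a torsion group. Distinct subgroups of index $n$ in
$\Gamma$ give distinct subgroups of index $kn$ in $\Delta/N$. We take for
$Q$ the largest residually finite quotient of $\Delta/N$.

For Proposition~\ref{prop:list}(1), note that a permutation of order
dividing $m$ has at least $n/m$ cycles. It is determined by the set of the
largest points of its cycles and by its values outside this set. So there
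are at most $2^nn^{n-n/m}$ such permutations, and
\[
s_n(\Gamma)\leq\frac{2^nn^{n-n/m}(n!)^{d-1}}{(n-1)!}
=(n!)^{d-1-1/m+o(1)}.
\]

Part (2) follows from the $p$-deficiency argument of \cite{SP,BSP} with
$p=2$. Increase the $b_j$ so that $2^{e_j}$ divides $b_j!$, where
$\sum_j2^{-e_j}\leq\epsilon$. Let $N$ be normal of index $n$ in $\Gamma$,
and let $o_j$ be the order of $w_j$ in $\Gamma/N$. Then $N$ has a
presentation with $(d-1)n+1$ generators and, for each $j$, with $n/o_j$
relators which are powers with exponent $a_j!/o_j$. If this exponent is
even, these relators do not affect $N/N^2$. If it is odd, then
$o_j\geq2^{e_j}$. Hence the elementary abelian group $N/N^2$ has rank at
least $(d-1-\epsilon)n$. Since $N^2$ has finite index, the bound passes to
the largest residually finite quotient.

\section{Problems}

Our proof gives no explicit exponents, and it does not determine how much
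subgroup growth each relation costs. In particular it does not determine
the precise growth of $\Gamma$.

\begin{Problem}
Is every $\alpha\in[0,d-1)$ the limit of $\log s_n(\Gamma)/\log n!$ for
some $d$-generated torsion group $\Gamma$?
\end{Problem}

The sets $Y_c$ have bounded size because a chord has only finitely many
possible patterns. We know no substitute for this in the case of linear
actions.

\begin{Problem}
Does Theorem~\ref{thm:approx} hold with $\mathrm{GL}_n(\mathbb F_q)$ in
place of $S_n$, where $q$ is fixed and the distance between two matrices
is the rank of their difference?
\end{Problem}

We use infinitely many relations. An infinite finitely presented torsion
group has recently been announced \cite{OAI}, which suggests a last
question.

\begin{Problem}
Is there a finitely presented torsion group with $s_n\geq(n!)^c$ for some
$c>0$ and all large $n$?
\end{Problem}

\end{document}
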